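\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem*{Aprime}{Theorem A$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{itemsep=2pt,topsep=3pt,label={\rm(\alph*)}}

\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\K}{\mathscr K}
\newcommand{\U}{\mathscr U}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}

\title{Compactly supported homeomorphisms and normality of hyperspaces}
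\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compactly supported homeomorphisms of a space $X$ carry a colimit topology and a topology inherited from $\beta X$. When the two agree, $X$ is said to have CSHP. We prove that a locally compact space $X$ has CSHP whenever the hyperspace of compact subsets of $X\times X$ is normal and countably compact. For a manifold, this condition is equivalent to CSHP for $X\amalg X$, and also to CSHP for $X\times X$. It characterizes CSHP among products of two manifolds and among long, zero-dimensional, locally metrizable spaces. We also exhibit a long surface for which the colimit topology is not a group topology.
\end{abstract}

\section{Introduction}

Let $X$ be a Tychonoff space, and let $\K(X)$ be the set of its compact subsets. For $K\in\K(X)$, the homeomorphisms of $X$ that fix every point outside $K$ form a topological group $\homeo_K(X)$ under uniform convergence on $K$. The union $\homeo_{cpt}(X)$ of these groups has a {\itshape colimit topology}, in which a set is closed if its trace on each $\homeo_K(X)$ is closed. It also has the topology inherited from the compact-open topology of $\homeo(\beta X)$.

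Following Dahmen and Luk\'acs \cite{DL1}, we say that $X$ has the {\itshape Compactly Supported Homeomorphism Property} (CSHP) if these topologies are equal. We say that $X$ has the {\itshape algebraic colimit property} (ACP) if the colimit topology is a group topology. Thus CSHP implies ACP. The space $X$ is {\itshape long} if every countable union of compact subsets lies in a compact subset.

Theorem~D of \cite{DL1} establishes CSHP for the Long Line $\LL$, the Closed Long Ray $\LL_{\geq0}$, and the products $\kappa^n\times\lambda_1\times\dots\times\lambda_j$, where $\kappa$ is an uncountable regular cardinal and the $\lambda_i<\kappa$ are successor ordinals. Problem~3 of that paper asks which long spaces have CSHP. The same authors later proved that no other non-compact finite product of ordinals has CSHP (\cite[Theorem~A]{DL3}). They also obtained CSHP for spaces with a suitable system of retractions, called a {\itshape sock}, and in particular for $\LL^n\times\LL_{\geq0}^m\times\omega_1^l\times C$ with $C$ compact metrizable (\cite[Theorems~A and~B]{DL4}).

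We replace these hypotheses by one intrinsic condition, and then show that it is necessary in large classes of spaces. Give $\K(X)$ the Vietoris topology, with $\emptyset$ as an isolated point.

\begin{Ltheorem}\label{A}
Let $X$ be a locally compact space such that $\K(X\times X)$ is normal and countably compact. Then $X$ has CSHP, and so does every closed subspace of $X^m\times C$, where $m\geq1$ and $C$ is compact metrizable.
\end{Ltheorem}

Theorem~\ref{A} is proved in Section~\ref{s:gauges}. We check there that it covers all the spaces with CSHP listed above, including those of \cite[Theorem~B]{DL4}, and that it applies to a space with no sock. Countable compactness of the hyperspace just says that $X$ is long (cf.~\cite{AOT}), so normality is the essential requirement. It was suggested by Kemoto's theorem \cite{Kem}: for an ordinal $\alpha$ of uncountable cofinality, $\K(\alpha)$ is normal exactly when $\alpha$ is a regular cardinal.

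Our main result is a converse for manifolds. Here a {\itshape manifold} is a non-empty Hausdorff space locally homeomorphic to $\R^n$ for a fixed $n\geq1$. It need not be metrizable, connected, smoothable, or long.

\begin{Ltheorem}\label{B}
For a manifold $X$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\K(X\times X)$ is normal and countably compact;
\item $X\times C$ has CSHP for every compact metrizable space $C$;
\item $X\amalg X$ has CSHP;
\item $X\times X$ has CSHP;
\item $X\times Y$ has ACP for some locally compact space $Y$ with at least two points.
\end{enumerate}
\end{Ltheorem}

\begin{corollary}\label{products}
For a product $M=X\times Y$ of two manifolds, the following are equivalent: $M$ has CSHP; $M$ has ACP; $\K(M\times M)$ is normal and countably compact; both $\K(X\times X)$ and $\K(Y\times Y)$ are normal and countably compact.
\end{corollary}

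These statements are proved in Section~\ref{s:manifolds}, after some preparation in Section~\ref{s:null}. The difficulty is to detect, by means of only two homeomorphisms, whether a compact subset of $X\times X$ is close to the diagonal. We do so with twists along tori of codimension one, which can be close to the identity only if the region they enclose is small.

In dimension zero, one homeomorphism is enough, as we show in Section~\ref{s:zero}.

\begin{Ltheorem}\label{C}
A long, zero-dimensional, locally metrizable space $X$ has CSHP if and only if $\K(X\times X)$ is normal.
\end{Ltheorem}

The cylinder $\LL\times S^1$ has CSHP. Section~\ref{s:surface} shows that this is not a consequence of its being a long manifold.

\begin{Ltheorem}\label{D}
There is a circle bundle over $\LL$ whose total space, a long surface, does not have ACP.
\end{Ltheorem}

Corollary~\ref{products} and Theorem~\ref{C} solve \cite[Problem~3]{DL1} within their respective classes, but we do not solve it for all long spaces. For manifolds, the case that we leave open is that of a one-point factor $Y$ in Theorem~\ref{B}.

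\begin{problem}
If a manifold $X$ has CSHP, must $X\amalg X$ have CSHP?
\end{problem}

\section{Gauges and hyperspaces}\label{s:gauges}

All spaces are Tychonoff, and in this section $X$ is locally compact. We write $G=\homeo_{cpt}(X)$ and $G_K=\homeo_K(X)$. The identity map is $e$, the graph of $h$ is $\gr(h)$, and the diagonal of $X^2$ is $\Delta$.

Let $\U(X)$ consist of the traces on $X^2$ of the neighborhoods of the diagonal in $(\beta X)^2$. The sets $\{h\mid\gr(h)\subseteq U\}$, for $U\in\U(X)$, form a base at $e$ for the topology inherited from $\homeo(\beta X)$. Every $U\in\U(X)$ contains $\{\rho\leq1\}$ for some continuous pseudometric $\rho$. If $X$ is countably compact, then the metric quotient of any continuous pseudometric $\rho$ is compact. In that case $\rho$ is totally bounded and $\{\rho<1\}\in\U(X)$. The product of relations $U$ on $X$ and $V$ on $Y$ is denoted by $U\otimes V$; it belongs to $\U(X\times Y)$ if $U\in\U(X)$ and $V\in\U(Y)$.

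\begin{definition}
A {\itshape gauge} on $X$ assigns to each $L\in\K(X)$ a neighborhood $V_L$ of the diagonal in $L^2$. A set $U\in\U(X)$ {\itshape presses down} the gauge if for every compact $K$ there is a compact $L\supseteq K$ with
\begin{align}\label{e:pdp}
U\cap K^2\subseteq V_L.
\end{align}
The space $X$ has the {\itshape pressing down property} (PDP) if every gauge is pressed down by some $U\in\U(X)$.
\end{definition}

This abstracts the use of Fodor's lemma in \cite[Section~5]{DL1}. Theorem~\ref{A} follows from the next equivalence together with Lemma~\ref{l:pdp}.

\begin{Aprime}
A locally compact space $X$ has PDP if and only if $\K(X^2)$ is normal and countably compact.
\end{Aprime}

The proof uses two lemmas.

\begin{lemma}\label{l:pdp}
Suppose that $X$ has PDP. Then:
\begin{enumerate}
\item $X$ has CSHP;
\item $X$ is long; and
\item every closed subspace of $X^m\times C$ has PDP, for $m\geq1$ and $C$ compact metrizable.
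\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W\ni e$ be open in the colimit topology. Choose $V_L$ such that $W$ contains every $h\in G_L$ with $\gr(h_{|L})\subseteq V_L$, and let $U$ press down this gauge. If $h\in G_K$ and $\gr(h)\subseteq U$, then $\gr(h_{|L})\subseteq V_L$ for $L$ as in \eqref{e:pdp}, so $h\in W$. Both topologies are translation invariant, and hence they agree.

(b) If $X$ is discrete, then the gauge consisting of the diagonals shows that $\Delta\in\U(X)$, so $X$ is finite. Otherwise there are an infinite compact set $P$ and a continuous $u\colon X\to\R$ with $u(P)$ infinite. Suppose that $K_1\subseteq K_2\subseteq\cdots$ are compact and lie in no common compact set. Let $j(L)$ be the least $j$ with $K_j\not\subseteq L$, and put
\[
V_L=\{(x,y)\in L^2\mid |u(x)-u(y)|<1/j(L)\}.
\]
Let $U$ press down this gauge. Taking $K=P\cup K_j$ for all $j$, we find that $u(x)=u(y)$ whenever $(x,y)\in U\cap P^2$. So $u_{|P}$ is locally constant and $u(P)$ is finite, a contradiction.

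(c) A gauge $(W_L)$ on a closed subspace $Z$ gives the gauge $W_{L\cap Z}\cup(L^2\setminus Z^2)$ on $X$. If $U$ presses down the latter, then $U\cap Z^2$ presses down the former. Given a gauge $(W_L)$ on $X^m$, choose $V_L$ with $V_L^{\otimes m}\subseteq W_{L^m}$. If $U$ presses down $(V_L)$, then $U^{\otimes m}$ presses down $(W_L)$.

Finally, let $(W_L)$ be a gauge on $X\times C$, and let $d$ be a metric on $C$. Choose $V_L$ and positive integers $k_L$ with $V_L\otimes\{d<1/k_L\}\subseteq W_{L\times C}$. By (b), some value $k$ is taken by $k_L$ cofinally often. If $k_L\neq k$, replace $V_L$ by $V_{L'}\cap L^2$, where $L'\supseteq L$ and $k_{L'}=k$. If $U$ presses down the resulting gauge, then $U\otimes\{d<1/k\}$ presses down $(W_L)$.
\end{proof}

The second lemma is related to Ginsburg's work on Stone-\v Cech compactifications of hyperspaces \cite{Gin}. Its first step is Glicksberg's equicontinuity argument \cite{Gli}.

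\begin{lemma}\label{l:uniform}
Let $X$ be long, and let $\psi\colon\K(X^2)\to[0,1]$ be continuous and zero on $\K(\Delta)$. Then there is a closed $U\in\U(X)$ such that $\psi(\Gamma)<1$ for every compact $\Gamma\subseteq U$.
\end{lemma}

\begin{proof}
Every sequence in $\K(X^2)$ lies in a compact set of the form $\K(L^2)$. For $x\in X$ and $t=(\Gamma,w)\in\K(X^2)\times X$, put
\[
F(x,t)=\psi(\Gamma\cup\{(w,x)\}),\qquad \rho(x,y)=\sup_t|F(x,t)-F(y,t)|.
\]
We claim that the pseudometric $\rho$ is continuous. Otherwise there are $x\in X$ and $\eps>0$ for which we can recursively choose $(y_k,t_k)$ with
\[
|F(y_k,t_k)-F(x,t_k)|>\eps,\qquad |F(y_k,t_j)-F(x,t_j)|<\eps/2\quad(j<k).
\]
Let $(y,t)$ be a cluster point of this sequence. The first inequality gives $|F(y,t)-F(x,t)|\geq\eps$. The second gives $|F(y,t_j)-F(x,t_j)|\leq\eps/2$ for all $j$, and hence the same bound at $t$. This is a contradiction.

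If none of the sets $\{\rho\leq1/k\}$ serves as $U$, choose compact $\Gamma_k\subseteq\{\rho\leq1/k\}$ with $\psi(\Gamma_k)=1$. A cluster point $\Gamma$ satisfies $\psi(\Gamma)=1$ and $\Gamma\subseteq\{\rho=0\}$. In a finite subset of $\Gamma$, we may replace the pairs $(w,x)$ by $(w,w)$, one at a time, without changing the value of $\psi$. So $\psi$ vanishes on the finite subsets of $\Gamma$. By continuity $\psi(\Gamma)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Suppose that $\K(X^2)$ is normal and countably compact. If $(K_j)$ is an increasing sequence of compact sets, then a cluster point of $(K_j^2)$ contains every $K_j^2$. Thus $X$ is long. Given a gauge $(V_L)$, let $\mathcal W$ consist of the compact sets contained in $\Int_{X^2}V_L$ for some $L$. By local compactness, $\mathcal W$ is an open neighborhood of the closed set $\K(\Delta)$. Urysohn's lemma and Lemma~\ref{l:uniform} give a closed $U\in\U(X)$ with $\K(U)\subseteq\mathcal W$. For compact $K$ we then have $U\cap K^2\subseteq V_L$ for some $L$. Here $K\subseteq L$, because $U\supseteq\Delta$.

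Conversely, suppose that $X$ has PDP. Then $Z=X^2$ is long and has PDP, and in particular $\K(Z)$ is countably compact. Let $\mathcal A,\mathcal B\subseteq\K(Z)$ be closed and disjoint. Call two sets {\itshape $V$-close} if each is in the $V$-neighborhood of the other. Since $\K(L)$ is compact, there is a gauge on $Z$ such that no member of $\mathcal A\cap\K(L)$ is $V_L$-close to a member of $\mathcal B\cap\K(L)$. Let $U$ press it down. Applying \eqref{e:pdp} with $K=A\cup B$, we see that no $A\in\mathcal A$ is $U$-close to any $B\in\mathcal B$. So $\mathcal A$ and $\mathcal B$ have disjoint closures in the compact space $\K(\beta Z)$, and they can be separated by open sets.
\end{proof}

We now compare PDP with the earlier sufficient conditions. A {\itshape $\kappa$-sock} (\cite{DL4}) is a family of retractions $p_\alpha$ of $X$ onto compact sets $K_\alpha$ with the following properties. The index set is a poset in which any $\kappa$ elements have an upper bound and non-decreasing sequences have suprema. The $K_\alpha$ increase with $\alpha$ and are cofinal in $\K(X)$. If $\alpha_k$ increases to $\gamma$, then $p_{\alpha_k}\to p_\gamma$ uniformly on compact sets.

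\begin{proposition}\label{p:examples}
The following spaces have PDP:
\begin{enumerate}
\item every uncountable regular cardinal $\kappa$;
\item every locally compact space with a $\kappa$-sock whose compact subsets have weight at most $\kappa$, where $\kappa$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given a gauge, $V_{[0,\delta]}$ contains the equivalence relation obtained by cutting $[0,\delta]$ into intervals after each point of some finite set $F_\delta\subseteq\delta$. By Fodor's lemma and regularity, a single set $F$ equals $F_\delta$ for unboundedly many $\delta$. The corresponding equivalence relation on $\kappa$ presses down the gauge.

(b) Suppose that a gauge $(V_L)$ cannot be pressed down, and let $K(U)$ be a compact set witnessing the failure of $U$. Let $\mathcal E_\alpha\subseteq\U(X)$ be the pullback under $p_\alpha$ of a base of size at most $\kappa$ for the uniformity of $K_\alpha$. Choose $\alpha_0\leq\alpha_1\leq\cdots$ with $K(U)\subseteq K_{\alpha_{k+1}}$ for all $U\in\mathcal E_{\alpha_k}$, and put $L=K_{\sup\alpha_k}$. The maps $p_{\alpha_k}$ converge to the identity uniformly on $L$. Hence, for large $k$, some $U\in\mathcal E_{\alpha_k}$ satisfies $U\cap L^2\subseteq V_L$. As $K(U)\subseteq L$, this is a contradiction.
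\end{proof}

In particular, $\LL$ and $\LL_{\geq0}$ have PDP, since they have $\aleph_0$-socks (\cite[Section~2]{DL4}). The products of ordinals in \cite[Theorem~D]{DL1} are closed in powers of $\kappa$, so they have PDP too. By \cite[Theorem~A]{DL3}, CSHP and PDP are therefore equivalent for finite products of ordinals.

\begin{example}
There is a space with PDP but no sock. For each limit ordinal $\delta<\omega_1$, fix an increasing $\omega$-sequence $S_\delta$ of successor ordinals with supremum $\delta$, and add a new point $\delta^*$ to $\omega_1$. Let $X$ be the resulting set, and let $\pi\colon X\to\omega_1$ identify $\delta^*$ with $\delta$. Give $X$ the coarsest topology in which $\pi$ is continuous and all the sets $S_\delta\cup\{\delta^*\}$ are clopen. Then $\pi$ is perfect, and the sets $L_\xi=\pi^{-1}[0,\xi]$ are countable, compact, and open.

Suppose that a gauge $(V_L)$ cannot be pressed down, with witnesses $K(U)$. Let $\mathcal E_\xi$ be the countable set of equivalence relations whose classes are $X\setminus L_\xi$ and the members of a finite clopen partition of $L_\xi$. Choose strictly increasing ordinals $(\xi_i)_{i<\omega^2}$, with supremum $\delta$, such that $K(U)\subseteq L_{\xi_{i+1}}$ for $U\in\mathcal E_{\xi_i}$. For cofinally many $i$, the interval $(\xi_i,\xi_{i+1}]$ misses $S_\delta$. If such an $i$ is large enough, then $L_{\xi_{i+1}}\setminus L_{\xi_i}$ lies in a prescribed neighborhood of $\delta$. So some $U\in\mathcal E_{\xi_i}$ satisfies $U\cap K(U)^2\subseteq V_{L_\delta}$, a contradiction. Thus $X$ has PDP.

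A continuous $u\colon X\to\R$ takes a constant value $c$ at all large limit ordinals. Given $\eps>0$, Fodor's lemma gives $\xi$ such that $|u-c|<\eps$ on $L_\delta\setminus(L_\xi\cup S_\delta\cup\{\delta^*\})$ for unboundedly many $\delta$. Since $S_\delta$ has order type $\omega$, the set $\{|u-c|\geq\eps\}$ is bounded. So $u$ is eventually constant, and hence so is every continuous map into a compact subset of $X$. Given a sock, we could thus choose increasing indices $\alpha_k$ and strictly increasing limit ordinals $\xi_k$ such that $p_{\alpha_k}$ is constant outside $L_{\xi_k}$ and $L_{\xi_k}\subseteq K_{\alpha_{k+1}}$. For $\delta=\sup\xi_k$, the retraction $p_{\sup\alpha_k}$ would both fix and identify the points $\delta$ and $\delta^*$.
\end{example}

\section{Null sequences of relations}\label{s:null}

In this section $X$ is long and locally metrizable. Then $X$ is locally compact, and its compact subsets and the groups $G_K$ are metrizable. We express PDP in terms of sequences.

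A sequence of relations $\Gamma_k\subseteq X^2$ is {\itshape null} if $d(x_k,y_k)\to0$ whenever $(x_k,y_k)\in\Gamma_k\cup\Delta$ for all $k$. Here $d$ is a metric on a compact set containing all the $x_k$ and $y_k$. Such a set exists because $X$ is long, and the choices do not matter. Termwise inverses, unions, and composites of null sequences are null.

\begin{lemma}\label{l:seq}
The space $X$ has PDP if and only if, for every map $U\mapsto K(U)$ from $\U(X)$ to $\K(X)$, there are $U_k\in\U(X)$ such that the sequence $U_k\cap K(U_k)^2$ is null.
\end{lemma}

\begin{proof}
Suppose that some map admits no such sequence. Then for each compact $L$, with metric $d_L$, there is $\eps_L>0$ such that no $U$ with $K(U)\subseteq L$ satisfies $U\cap K(U)^2\subseteq\{d_L<\eps_L\}$. The gauge $V_L=\{d_L<\eps_L\}$ cannot be pressed down.

Conversely, let $K(U)$ witness that $U$ does not press down a given gauge $(V_L)$. For any sequence $(U_k)$, a single compact set $L$ contains all the $K(U_k)$. None of the sets $U_k\cap K(U_k)^2$ lies in $V_L$, so they do not form a null sequence.
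\end{proof}

\begin{corollary}\label{c:prod}
If $X$ and $Y$ are locally compact, locally metrizable spaces with PDP, then $X\times Y$ has PDP.
\end{corollary}

\begin{proof}
Given a map as in Lemma~\ref{l:seq} for $X\times Y$, choose compact sets with $K(V\otimes W)\subseteq K_{V,W}\times L_{V,W}$. For each $V\in\U(X)$ there are $W_{V,j}\in\U(Y)$ such that
$\Gamma_{V,j}=W_{V,j}\cap L_{V,W_{V,j}}^2$
is null as $j\to\infty$. Let $K_V$ be a compact set containing $K_{V,W_{V,j}}$ for all $j$, and choose $V_k$ with $V_k\cap K_{V_k}^2$ null. All the $\Gamma_{V_k,j}$ lie in the square of one compact metrizable set, so there are $j_k$ such that $\Gamma_{V_k,j_k}$ is null. The sequence $V_k\otimes W_{V_k,j_k}$ is as required.
\end{proof}

\begin{lemma}\label{l:closure}
Let $r\geq1$, and give $G^r$ the colimit topology of the spaces $G_K^r$. The closure of $A\subseteq G^r$ consists of the limits of those sequences in $A$ that converge in some $G_K^r$.
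\end{lemma}

\begin{proof}
Countably many such sequences lie in a single metrizable group $G_L^r$. By a diagonal argument, the set of their limits has closed trace on every $G_K^r$.
\end{proof}

\section{Homeomorphisms of manifolds}\label{s:manifolds}

This section contains the proof of Theorem~\ref{B}. Throughout, $X$ is an $n$-manifold, and a {\itshape cell} is an open subset homeomorphic to $\R^n$. We first convert condition (v) into a statement about pairs $(f,g)$ of homeomorphisms. We then attach to each pair a relation $R(f,g)$ that shrinks to the diagonal when the pair tends to $(e,e)$. Finally, we show that a fixed power of these relations captures all the compact sets occurring in Lemma~\ref{l:seq}.

\subsection{Length functions}

A {\itshape length function} is a map $\ell\colon G\to[0,\infty)$ that is continuous on every $G_K$ and satisfies $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$, and $\ell(fg)\leq\ell(f)+\ell(g)$. It is enough to check continuity at $e$. If $X$ has ACP and $A\not\ni e$ is closed in the colimit topology, then the Birkhoff--Kakutani construction gives a length function with $\ell\geq1$ on $A$. We need the version of this property for pairs:
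\begin{itemize}
\item[$(*)$] If $A\subseteq G^2\setminus\{(e,e)\}$ has closed trace on every $G_K^2$, then there is a length function $\ell$ such that $\max\{\ell(f),\ell(g)\}\geq1$ for all $(f,g)\in A$.
\end{itemize}
To obtain it, we use the following case of the Edwards--Kirby deformation theorem, applied in the second countable manifold $\Int L$.

\begin{theorem}[{\cite[Theorem~5.1]{EK}}]\label{t:EK}
Let $K,L\subseteq X$ be compact with $K\subseteq\Int L$, and let $W$ be a neighborhood of $e$ in $G_L$. Every element of $G_K$ sufficiently close to $e$ can be joined to $e$ by a path in $W$.
\end{theorem}

\begin{lemma}\label{l:star}
If $X\times Y$ has ACP for a locally compact $Y$ with at least two points, then $X$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Fix distinct $y_0,y_1\in Y$. Let $P$ be the group of compactly supported homeomorphisms of $X\times Y$ of the form $h(x,y)=(h_y(x),y)$. For $A$ as in $(*)$, the set $\{h\in P\mid(h_{y_0},h_{y_1})\in A\}$ is closed in the colimit topology and omits the identity. Choose a length function $\tilde\ell$ on $\homeo_{cpt}(X\times Y)$ that is at least $2$ on this set. For $i=0,1$, put
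\[
\ell_i(g)=\inf\bigl(\{1\}\cup\{\tilde\ell(h)\mid h\in P,\ h_{y_i}=g,\ h_{y_{1-i}}=e\}\bigr).
\]
Each $\ell_i$ is symmetric and subadditive, and vanishes at $e$. To prove continuity, fix a compactly supported continuous $\chi\colon Y\to[0,1]$ with $\chi(y_i)=1$ and $\chi(y_{1-i})=0$. If $g\in G_K$ is close to $e$, take a path $(g_t)$ from $e$ to $g$ as in Theorem~\ref{t:EK}. The formula $h_y=g_{\chi(y)}$ defines an element of $P$ that is close to the identity and supported in the fixed compact set $L\times\operatorname{supp}\chi$. So $\ell_i(g)$ is small.

Put $\ell=\max\{\ell_0,\ell_1\}$. If $\ell(f),\ell(g)<1$, then a product of two elements of $P$ gives $h$ with $\tilde\ell(h)<2$ and $(h_{y_0},h_{y_1})=(f,g)$. Hence $(f,g)\notin A$.
\end{proof}

The next proof uses the double sequence argument familiar from countable colimits (cf.~\cite{Yam}).

\begin{lemma}\label{l:long}
A manifold that has ACP or satisfies $(*)$ is long.
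\end{lemma}

\begin{proof}
Suppose that $X$ is not long. Its compact subsets are separable, so some sequence $(x_m)$ lies in no compact set. We may assume that it avoids a closed coordinate ball $B$. Let $a_m$ be a homeomorphism supported in a ball in $B$ of diameter less than $1/m$ that contracts a smaller concentric ball by the factor $1/2$. For each $m$, choose homeomorphisms $b_{m,j}$ that fix $B$ pointwise, move each of $x_1,\dots,x_m$, and converge to $e$ in some $G_K$ as $j\to\infty$.

Put $A=\{a_m^jb_{m,j}\mid m,j\geq1\}$, so that $e\notin A$. Only finitely many values of $m$ contribute to each $A\cap G_K$. For fixed $m$, no subsequence converges, as the limit would not be injective on $B$. Thus $A$ is closed. Either hypothesis gives a length function with $\ell\geq1$ on $A$; in the case of $(*)$, use $A\times\{e\}$. However, if $m$ is large then $\ell(a_m^j)<1/2$ for all $j$, and $\ell(b_{m,j})<1/2$ for large $j$. This is a contradiction.
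\end{proof}

\subsection{Twists along tori}

From here until the proof of Theorem~\ref{B}, assume that $X$ is long and $n\geq2$.

Put $m=n-1$ and $T=\R^m/\mathbb Z^m$. Identify $T\times\R$ with a tubular neighborhood of a smoothly embedded $m$-torus in $\R^n$. We take it thin enough to miss a closed round ball $D$ in the bounded component of $\R^n\setminus(T\times\{0\})$. Let $e_j$, $j\in\mathbb Z$, be the standard basis vectors of $\mathbb Z^m$, indexed modulo $m$. Fix a continuous $\lambda\colon[0,1]\to[0,1]$ that is $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Define a homeomorphism $\tau_j$ of $\R^n$ by
\[
\tau_j(\theta,t)=(\theta+\lambda(t-j)e_j,\,t)\quad\text{on }T\times[j,j+1],
\]
and as the identity elsewhere. Let $\tau$ be the product of the $\tau_j$ for $|j|\leq m^2+3$.

\begin{definition}
We say that $f\in G$ {\itshape twists around} $B\subseteq X$ if there is an open embedding $\varphi\colon\R^n\to X$ with $f\varphi=\varphi\tau$ and $\varphi(D)=B$. For $f,g\in G$, put
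\[
R(f,g)=\Delta\cup\gr(g)\cup\gr(g^{-1})\cup\bigcup\{B^2\mid f\text{ twists around }B\}.
\]
The $N$-fold composite of this relation with itself is denoted by $R(f,g)^{\circ N}$.
\end{definition}

\begin{proposition}\label{p:twist}
Suppose that $X$ has no compact component. If $(f_k,g_k)\to(e,e)$ in some $G_L^2$, then the sequence $R(f_k,g_k)$ is null.
\end{proposition}

\begin{proof}
Call a compact set or singular chain depending on $k$ {\itshape small} if its diameter tends to $0$. As before, diameters are measured in any compact set containing all the terms. Passing to subsequences, it suffices to show that if $f_k$ twists around $B_k$ by means of $\varphi_k$, then $B_k$ is small.

We suppress $k$, and identify $\R^n$ with its image under $\varphi_k$. By Lebesgue's lemma, a small set lies in a small coordinate ball for large $k$. So a small cycle of positive dimension bounds a small chain in $X$. Also, if $S$ is small then so is $S\cup\tau_j(S)$, because $\tau_j(x)\in\{x,f_k(x)\}$. We prove the following claim for $q=1,\dots,m$, with integer coefficients:
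\begin{quote}
There is a small $q$-cycle in $T\times(-r_q,r_q)$, where $r_q=3+(q-1)m$, whose class in $H_q(T\times\R)=H_q(T)$ is not zero.
\end{quote}

{\itshape The case $q=1$.} Let $\gamma(t)=(0,t)$ for $0\leq t\leq1$. The cycle $\tau_0\gamma-\gamma$ represents $e_0$. Choose $0=t_0<\dots<t_s=1$ so that the resulting pieces of $\gamma$ and $\tau_0\gamma$ are uniformly small. Join $\gamma(t_i)$ to $\tau_0\gamma(t_i)$ by uniformly small paths $\sigma_i$ in $X$, with $\sigma_0$ and $\sigma_s$ constant. If all the $\sigma_i$ lie in $T\times(-1,2)$, then $\tau_0\gamma-\gamma$ is homologous there to a sum of small quadrilateral loops, one of which has non-zero class. Otherwise some $\sigma_i$ has a subpath $c$ crossing $T\times[j,j+1]$ from one boundary component to the other, where $j=\pm1$. Then $\tau_jc-c$ is a small cycle of class $\pm e_j$.

{\itshape From $q$ to $q+1$.} Let $z$ be a cycle as in the claim, with $q<m$, and write $z=\partial c$ for a small chain $c$ in $X$. For $|t|>r_q$, this chain defines a class
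\[
a(t)\in H_{q+1}\bigl(X,X\setminus(T\times\{t\})\bigr)\cong H_q(T).
\]
The isomorphism comes from excision and the orientation of the factor $\R$. The class $a(t)$ is constant for $t>r_q$ and constant for $t<-r_q$. The two values differ by $\pm[z]$, as one sees by taking the boundary of the part of $c$ between two such levels. Hence one of them, say $a$, is not zero.

The Pontryagin ring of $T$ is the exterior algebra on $e_1,\dots,e_m$. Since $q<m$, we have $e_j\wedge a\neq0$ for some $j$ modulo $m$. Choose this $j$ in $[r_q,r_q+m)$ or in $[-r_q-m,-r_q)$, according to the side on which $a$ occurs. Put $S=T\times(j,j+1)$ and $Z=T\times[j+\frac13,j+\frac23]$. As $\tau_j$ is the identity outside $Z$, the formula $b\mapsto\tau_jb-b$ induces a homomorphism
\[
H_q(T)\cong H_{q+1}(S,S\setminus Z)\longrightarrow H_{q+1}(S)\cong H_{q+1}(T).
\]
Evaluating it on the product of a cycle with an interval shows that it sends $a$ to $\pm e_j\wedge a$. Subdivide $c$ so that every simplex meeting $Z$ lies in $S$, and let $b$ be the part of $c$ formed by these simplices. Then $b$ represents $a$, and $\tau_jb-b$ is the required small cycle. This proves the claim.

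For $q=m$, we obtain a small cycle $z$ representing a non-zero multiple of $[T]$. Write $z=\partial c=\partial c'$, where $c$ is a small chain in $X$ and $c'$ is a chain in $\R^n$. Let $x\in D$. The cycle $z$ has non-zero winding number about $x$, so $c'$ is not zero in $H_n(X,X\setminus\{x\})$. On the other hand, the $n$-cycle $c-c'$ is zero in this group. Indeed, the set of points where its local degree is not zero is both compact and open, and $X$ has no compact component. Therefore $x$ lies in the support of $c$. So $B_k$ is small.
\end{proof}

\subsection{General position}

We will place twists only in pairwise disjoint cells, and these leave a nowhere dense set uncovered. The second homeomorphism serves to move points off that set. Perturbations of this kind are common in the study of generic homeomorphisms (cf.~\cite{AHK}). We give a proof that needs no triangulation.

\begin{proposition}\label{p:generic}
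Let $K,L\subseteq X$ be compact with $K\subseteq\Int L$, and let $F\subseteq X$ be closed and nowhere dense. The elements $g\in G_L$ such that
\begin{align}\label{e:escape}
K\cap F\cap g^{-1}(F)\cap\dots\cap g^{-(n+1)}(F)=\emptyset
\end{align}
are dense in $G_L$.
\end{proposition}

Periodic points will be handled by the following lemma, which holds for all $n\geq1$.

\begin{lemma}\label{l:hyperplanes}
Let $S$ be a compact subset of a finite union of affine hyperplanes in $\R^n$, and let $g\colon S\to\R^n$ be continuous. There are homeomorphisms $u$ of $\R^n$, arbitrarily uniformly close to the identity, with $u(x)\neq g(x)$ for all $x\in S$.
\end{lemma}

\begin{proof}
The hyperplanes can be treated one at a time. Indeed, suppose that $u$ works on the previous ones. Apply the statement for the next hyperplane to $u^{-1}g$, obtaining $v$. If $v$ is close enough to the identity, then $uv$ works on all of them. So let $S\subseteq\R^{n-1}\times\{0\}$.

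We use induction on $n$. For $n=1$, take a translation. For $n>1$, write $g=(g',g_n)$. On a cube in $\R^{n-1}$ containing $S$, choose a piecewise linear function $p$ that is close to $g_n$ on $S$ and is non-zero at the vertices of its triangulation. Its zero set lies in finitely many hyperplanes of $\R^{n-1}$. By induction, there is a homeomorphism $v$ of $\R^{n-1}$ close to the identity that differs from $g'$ at every point of $S\cap p^{-1}(0)$. Extend $g_n-p$ from $S$ to a uniformly small continuous function $a$ on $\R^{n-1}$, and put
\[
u(x',t)=(v(x'),\,t+a(x')).
\]
If $u$ and $g$ agreed at $(x',0)\in S$, we would have both $p(x')=0$ and $v(x')=g'(x')$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:generic}]
We work in open round coordinate balls $O$ whose closed balls lie in $\Int L$. Each is identified with $\R^n$ by the radial map $x\mapsto x/(1+|x|)$. A homeomorphism of $\R^n$ uniformly close to the identity then extends by the identity to an element of $G_L$ close to $e$. We also use that a compact subset of an open cube can be moved off any closed nowhere dense set by a homeomorphism supported in that cube. Let $g\in G_L$.

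{\itshape Step 1.} We perturb $g$ so that $g^p$ has no fixed point in $K\cap F$, successively for $p=1,\dots,n+1$. Each of these conditions is open.

Suppose that this has been done for the exponents below $p$. Cover the fixed points of $g^p$ in $K\cap F$ by the interiors of finitely many closed cubes $Q$, each in a ball $O$ such that
\[
g^p(Q)\subseteq O\quad\text{and}\quad\overline O\cap g^i(\overline O)=\emptyset\ \text{ for }0<i<p.
\]
These conditions, including the covering condition, survive small perturbations. It therefore suffices to remove the fixed points of $g^p$ from $Q\cap F$, for one such $Q$, by an arbitrarily small perturbation.

Subdivide $Q$ into tiny cubes, and let $S$ be the union of their boundaries. Apply Lemma~\ref{l:hyperplanes} to $g^p_{|S}$, and put $g_1=u^{-1}g$. On $O$ we have $g_1^p=u^{-1}g^p$. So the fixed points of $g_1^p$ in $Q$ form a compact set missing $S$. Move this set off $F$ by a homeomorphism $s$ that is supported in $Q$ and preserves each tiny cube. Then $sg_1s^{-1}$ is the desired perturbation.

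{\itshape Step 2.} By Step 1, we can cover $K\cap F$ by finitely many closed cubes $Q$, each in a ball $O$ for which $\overline O,g(\overline O),\dots,g^{n+1}(\overline O)$ are pairwise disjoint. As before, it suffices to achieve $Q\cap\bigcap_{i=1}^{n+1}g^{-i}(F)=\emptyset$ for one such $Q$.

Consider the $n+1$ cubical grids in $O\cong\R^n$ with vertex sets $\eps(\mathbb Z^n+\frac i{n+1}(1,\dots,1))$, for $1\leq i\leq n+1$. Each coordinate of a point puts it on a wall of at most one grid, so every point is inside an open cube of some grid. Hence $Q$ is a union of compact sets $Q_1,\dots,Q_{n+1}$, where $Q_i$ misses the walls of the $i$-th grid. Choose $s_i$, supported in finitely many cubes of that grid and preserving each of them, with $s_i(Q_i)\cap g^{-i}(F)=\emptyset$.

The homeomorphisms $g^is_ig^{-i}$ have disjoint supports, all missing $O$. Their product $s$ tends to $e$ as $\eps\to0$. For $x\in Q_i$, we have $(sgs^{-1})^i(x)=g^is_i(x)\notin F$, as required.
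\end{proof}

\subsection{Capturing compact relations}

Fix a length function $\ell$. The last ingredient of Theorem~\ref{B} is the following.

\begin{proposition}\label{p:capture}
There is $U\in\U(X)$ such that for every compact $K\subseteq X$ there are $f,g\in G$ with
\[
\ell(f)<1,\qquad\ell(g)<1,\qquad U\cap K^2\subseteq R(f,g)^{\circ(4n+9)}.
\]
\end{proposition}

We begin with a form of the well-known uniform homogeneity of manifolds of dimension at least two (cf.~\cite{AHK}).

\begin{lemma}\label{l:move}
Let $K$ be compact and $\eta>0$. There is a finite cover $\mathcal O$ of $K$ by non-empty relatively compact open sets with the following property. Let $z_1,\dots,z_r$ be distinct points and $N_1,\dots,N_r$ open sets, and suppose that for each $j$ some $O_j\in\mathcal O$ contains $z_j$ and meets $N_j$. Then there is $s\in G$, supported in $\bigcup\mathcal O$, such that $\ell(s)<\eta$ and $s(z_j)\in N_j$ for all $j$.
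\end{lemma}

\begin{proof}
Let $K'$ be a compact neighborhood of $K$, with a metric. Choose $\delta>0$ such that elements of $G_{K'}$ moving points by at most $\delta$ have length less than $\eta/(n+1)$. Every open cover of an $n$-dimensional metrizable space has an open refinement that is a union of $n+1$ disjoint families (\cite{Ost}). Passing to components, we get a finite cover $\mathcal O=\mathcal O_0\cup\dots\cup\mathcal O_n$ of $K$ by connected open subsets of $\Int K'$ of diameter less than $\delta$, where each $\mathcal O_i$ is a disjoint family. We may assume that no set belongs to two of these families.

Pick $w_j\in O_j\cap N_j$ so that all $2r$ points $z_j,w_j$ are distinct. The compactly supported homeomorphisms of a connected manifold of dimension at least two act transitively on tuples of distinct points. So there is $s_i$, supported in $\bigcup\mathcal O_i$ and preserving each member of $\mathcal O_i$, that sends $z_j$ to $w_j$ if $O_j\in\mathcal O_i$, and fixes both $z_j$ and $w_j$ otherwise. Take $s=s_n\cdots s_0$.
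\end{proof}

\begin{lemma}\label{l:graph}
There is a closed $U\in\U(X)$ such that, for every finite family $\mathcal N$ of open subsets of $X^2$ meeting $U$, some $g\in G$ with $\ell(g)<1$ has a graph that meets every member of $\mathcal N$.
\end{lemma}

\begin{proof}
For $\Gamma\in\K(X^2)$, put
\[
\psi(\Gamma)=\sup_{\mathcal N}\ \inf\bigl(\{1\}\cup\{\ell(g)\mid\gr(g)\text{ meets every member of }\mathcal N\}\bigr),
\]
where $\mathcal N$ ranges over the finite families of open sets that meet $\Gamma$. The function $\psi$ is lower semicontinuous and vanishes on $\K(\Delta)$. Once we know that it is continuous, Lemma~\ref{l:uniform} provides the required $U$.

Suppose that $\psi(\Gamma)<c\leq1$, and let $\eta>0$. Take $K$ with $\Gamma\subseteq K^2$, and take $\mathcal O$ as in Lemma~\ref{l:move}. Let $\mathcal N$ consist of the boxes $O\times O'$ that meet $\Gamma$, where $O,O'\in\mathcal O$. Choose $g$ with $\ell(g)<c$ whose graph meets all of them.

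Let $\Gamma'\subseteq\bigcup\mathcal N$ be compact, and let $N_j\times N'_j$ be finitely many open boxes meeting $\Gamma'$. Each meets some $O_j\times O'_j\in\mathcal N$. Pick distinct points $z_j\in O_j\cap g^{-1}(O'_j)$. By Lemma~\ref{l:move}, there are $s,t$ of length less than $\eta$ with $s(z_j)\in N_j$ and $tg(z_j)\in N_j'$. The graph of $tgs^{-1}$ meets every $N_j\times N'_j$. Hence $\psi(\Gamma')\leq c+2\eta$, and $\psi$ is upper semicontinuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:capture}]
Take $U$ from Lemma~\ref{l:graph}, and let $K$ be compact. Let $\mathcal O=\{O_a\}$ be given by Lemma~\ref{l:move} for $K$ and $\eta=1/5$. Call a pair $(a,b)$ {\itshape relevant} if $(O_a\times O_b)\setminus\Delta$ meets $U$. Choose $g_0$ with $\ell(g_0)<1$ whose graph meets $(O_a\times O_b)\setminus\Delta$ for every relevant pair. For these pairs we can then pick points $p_{ab}\in O_a$ and $q_{ab}=g_0(p_{ab})\in O_b$, all of them distinct.

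{\itshape Step 1: the cells.} Let $L$ be a compact set, with a metric, whose interior contains $\bigcup\mathcal O$ and the support of $g_0$. Choose $\delta>0$ such that:
\begin{itemize}
\item elements of $G_L$ moving points by at most $\delta$ have length less than $1/5$;
\item the $3\delta$-ball about each point of $K$ lies in some $O_a$;
\item the $2\delta$-balls about $p_{ab}$ and $q_{ab}$ lie in $O_a$ and $O_b$, respectively.
\end{itemize}
Start with disjoint cells of diameter less than $\delta$, one about each of the points $p_{ab}$ and $q_{ab}$. Extend these to a maximal disjoint family $\mathcal C$ of cells in $\Int L$ of diameter less than $\delta$. The set $F=L\setminus\bigcup\mathcal C$ is closed and nowhere dense.

Label the cell of $p_{ab}$ by $a$ and that of $q_{ab}$ by $b$. Give a label also to each other cell at distance less than $\delta$ from $K$. By the choice of $\delta$, this can be done so that
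\begin{align}\label{e:label}
\text{the $\delta$-neighborhood of a cell labeled $a$ lies in $O_a$.}
\end{align}

{\itshape Step 2: the map $g$.} By Proposition~\ref{p:generic}, there is $g\in G_L$ satisfying \eqref{e:escape}, so close to $g_0$ that $\ell(g)<1$ and each $g(p_{ab})$ is in the cell of $q_{ab}$. By compactness, $K$ is covered by finitely many compact sets $N\subseteq L$, with non-empty interior and diameter less than $\delta$, such that $g^{i(N)}(N)$ lies in a single cell of $\mathcal C$ for some $0\leq i(N)\leq n+1$. We may assume that each $N$ meets $K$. Pick $z_N\in N\setminus F$. This point lies in a labeled cell.

Let $\mathcal C_0$ be the finite family of cells that contain one of the sets $g^{i(N)}(N)$, $\{z_N\}$, $\{p_{ab}\}$, or $\{g(p_{ab})\}$. For $\Omega\in\mathcal C_0$, let $C_\Omega$ be the union of those of these sets that lie in $\Omega$. It is compact.

{\itshape Step 3: the map $f$.} We construct $f$ with $\ell(f)<1$ such that each $C_\Omega$ lies in a set around which $f$ twists, and one such set serves for all cells with the same label.

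Pick points $c_\Omega\in\Omega$ for $\Omega\in\mathcal C_0$, and pairwise disjoint cells $B_a\subseteq O_a$ of diameter less than $\delta$. Lemma~\ref{l:move} gives $s\in G_L$ with $\ell(s)<1/5$ such that $s(c_\Omega)\in B_a$ whenever $\Omega$ is labeled $a$. Shrink each $B_a$ to a relatively compact subcell containing the same points $s(c_\Omega)$, and add small cells about the remaining points $s(c_\Omega)$. We obtain finitely many disjoint cells in $L$, of diameter less than $\delta$, that cover all these points. Parametrize each by a homeomorphism $\varphi$ from $\R^n$ such that the points $s(c_\Omega)$ in it lie in the interior of $\varphi(D)$. The product $t$ of the maps $\varphi\tau\varphi^{-1}$ satisfies $\ell(t)<1/5$.

Finally, let $u$ be supported in $\bigcup\mathcal C_0$, preserve each $\Omega$, and squeeze $C_\Omega$ so close to $c_\Omega$ that $su(C_\Omega)$ lies in the same set $\varphi(D)$ as $s(c_\Omega)$. Then $\ell(u)<1/5$. The map $f=(su)^{-1}t(su)$ has length less than $1$ and twists around each set $(su)^{-1}\varphi(D)$, as required.

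{\itshape Step 4: counting.} Write $R=R(f,g)$, and let $(x,y)\in U\cap K^2$ with $x\neq y$. Choose $N\ni x$, and put $i=i(N)$. Both $g^i(x)$ and $g^i(z_N)$ lie in one set $C_\Omega$, so they are $R$-related. Therefore $(x,z_N)\in R^{\circ(2n+3)}$. If $a$ is the label of the cell of $z_N$, then $x\in O_a$ by \eqref{e:label}. In the same way, $(z_{N'},y)\in R^{\circ(2n+3)}$ for some $N'$, and $y\in O_b$, where $b$ is the label of the cell of $z_{N'}$. Thus $(a,b)$ is relevant. By Step 3, consecutive terms of
\[
z_N,\quad p_{ab},\quad g(p_{ab}),\quad z_{N'}
\]
are $R$-related. Hence $(x,y)\in R^{\circ(4n+9)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A}, (i) implies (ii) and (iv). Clearly (ii) implies (iii), and each of (iii) and (iv) implies (v).

Assume (v). By Lemmas~\ref{l:star} and~\ref{l:long}, $X$ satisfies $(*)$ and is long. In particular, it has finitely many components. By Theorem~A$'$, we have to show that $X$ has PDP. This is obvious if $X$ is compact. Otherwise, write $X=X'\amalg C$, where $C$ is the union of the compact components. Property $(*)$ passes to $X'$, and $X$ embeds as a closed subspace of $X'\times(C\amalg\{\mathrm{pt}\})$. By Lemma~\ref{l:pdp}(c), we may therefore assume that $X$ has no compact component. If $n=1$, the classification of $1$-manifolds (see \cite{Gau}) shows that $X$ is the product of $\LL$ with a finite set, so it has PDP.

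Let $n\geq2$, and suppose that PDP fails. Take a map $U\mapsto K(U)$ admitting no null sequence as in Lemma~\ref{l:seq}, and put
\[
A=\{(f,g)\in G^2\mid U\cap K(U)^2\subseteq R(f,g)^{\circ(4n+9)}\text{ for some }U\in\U(X)\}.
\]
By Proposition~\ref{p:twist}, no sequence in $A$ converges to $(e,e)$ in any $G_L^2$. By Lemma~\ref{l:closure}, the closure of $A$ in the colimit of the $G_L^2$ omits $(e,e)$. So $(*)$ gives a length function with $\max\{\ell(f),\ell(g)\}\geq1$ on $A$. Take $U$ from Proposition~\ref{p:capture} for this $\ell$. For $K=K(U)$, that proposition yields a pair in $A$ with both lengths less than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{products}]
If $M$ has ACP, then $X$ and $Y$ have PDP by Theorem~\ref{B}. In that case $M$ has PDP by Corollary~\ref{c:prod}. This implies that $M$ has CSHP, and hence ACP. Theorem~A$'$ translates PDP into the hyperspace conditions.
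\end{proof}

\section{Zero-dimensional spaces}\label{s:zero}

We turn to Theorem~\ref{C}. Let $X$ be long, zero-dimensional, and locally metrizable. For $h\in G$, let $E(h)$ be the set of pairs of points that are not separated by any clopen set $A$ with $h(A)=A$. This is a closed equivalence relation, and it plays the role of $R(f,g)$.

\begin{proposition}\label{p:zero}
For every $V\in\U(X)$ there is $U\in\U(X)$ such that, for every compact $K$, some $h\in G$ satisfies $\gr(h)\subseteq V$ and $U\cap K^2\subseteq E(h)$.
\end{proposition}

\begin{proof}
An {\itshape atom of type $0$} is an open singleton, and an {\itshape atom of type $1$} is an open copy of the Cantor set. Let $X_i$ be the closure of the union of the atoms of type $i$, and let $P$ be the set of non-isolated points of $X$ that lie in $X_0$. Every point outside $P$ lies in an atom. In particular, $X=X_0\cup X_1$.

Choose a continuous pseudometric $\rho$ with $\{\rho<20\}\subseteq V$; distances to the empty set are taken to be infinite. Call an isolated point $x$ {\itshape exceptional} if $\rho(x,P)\geq1$. By countable compactness, there are finitely many such points. Define a continuous function $w$ by $w=0$ on $X_0$ and $w=\min\{1,\rho(\cdot,X_0\cap X_1)\}$ on $X_1$. Put
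\[
U=\Delta\cup\{(x,y)\mid x,y\text{ are not exceptional},\ \rho(x,y)<1,\ |w(x)-w(y)|<1\}.
\]
Then $U\in\U(X)$.

Let $K$ be compact. Choose finite subsets of $P$, $X_1$, and $X_0\cap X_1$ that are $1$-dense in these sets with respect to $\rho$, and let $\Phi$ be their union. Take a compact open set $Z\supseteq K\cup\Phi$ and a compatible metric $d\geq\rho$ on $Z$. Put $F=(P\cap Z)\cup\Phi$ and $F_i=F\cap X_i$. Partition $Z\setminus F$ into countably many atoms, whose $d$-diameters are less than $1$ and tend to $0$. Let $\mathcal A$ be this partition with the exceptional points removed. The members of $\mathcal A$ of type $i$ accumulate exactly at the points of $F_i$.

For $A\in\mathcal A$ of type $i$, choose $z_A\in F_i$ with $\rho(x,z_A)<2$ for all $x\in A$. This is possible by the choice of $\Phi$. For all but finitely many $A$, a $d$-nearest point of $F_i$ will do, so we may assume that $d(A,z_A)\to0$.

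Choose finite $2^{-k}$-dense subsets $N_{i,k}$ of $(F_i,d)$, for $k\geq0$. For each type $i$, list the following pairs:
\begin{itemize}
\item all $(p,q)\in N_{i,0}^2$ with $\rho(p,q)<13$;
\item for each $k$ and each $p\in N_{i,k+1}$, one pair $(p,q)$ with $q\in N_{i,k}$ and $d(p,q)<2^{-k}$.
\end{itemize}

We recursively partition $\mathcal A$ into two-sided sequences $(A_t)_{t\in\mathbb Z}$, each consisting of distinct atoms of one type and converging to points $p$ and $q$ as $t\to-\infty$ and $t\to+\infty$. We alternate between two kinds of step. In the first, $(p,q)$ is the next listed pair, and we use atoms of its type. In the second, $A_0$ is the first unused member $A$ in a fixed enumeration of $\mathcal A$, and $p=q=z_A$. In the $j$-th sequence, all atoms except a prescribed $A_0$ are chosen inside the $d$-balls of radius $1/j$ about $p$ and $q$. By using only every other term of a convergent sequence of unused atoms, we ensure that unused atoms of type $i$ still accumulate at every point of $F_i$. So the recursion can be continued.

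Let $h$ map each $A_t$ homeomorphically onto $A_{t+1}$ and fix all other points. For every $\eps>0$, only finitely many atoms contain a point that $h$ or $h^{-1}$ moves by more than $\eps$ in the metric $d$. Hence $h\in G_Z$. Also $\rho(x,h(x))<20$ for all $x$, so $\gr(h)\subseteq V$.

The two limits of each sequence and all the points of its atoms are $E(h)$-equivalent. It follows that each point of $N_{i,k}$ is equivalent to a point of $N_{i,0}$ at $\rho$-distance at most $2$. Since $E(h)$ is closed and $N_{i,0}$ is finite, the same holds for each point of $F_i$.

Now let $x\in Z\cap X_i$ be non-exceptional. Either $x\in F_i$, or $x$ lies in one of our sequences, within $\rho$-distance $2$ of one of its limits. So $x$ is equivalent to a point of $N_{i,0}$ at $\rho$-distance at most $4$. In view of the first kind of listed pair, any two non-exceptional points of $Z\cap X_i$ at $\rho$-distance less than $5$ are equivalent.

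This covers every $(x,y)\in U\cap K^2$ with both points in the same $X_i$. In the remaining case, say $x\in X_1$ and $y\in X_0$, we have $w(x)<1$. So there is $z\in\Phi\cap X_0\cap X_1$ with $\rho(x,z)<2$ and $\rho(y,z)<3$. Both $x$ and $y$ are equivalent to $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
As $X$ is long, $\K(X^2)$ is countably compact, and sufficiency follows from Theorem~\ref{A}. Conversely, suppose that $X$ has CSHP. Given a map $U\mapsto K(U)$, put
\[
A=\{h\in G\mid U\cap K(U)^2\subseteq E(h)\text{ for some }U\in\U(X)\}.
\]
By Proposition~\ref{p:zero}, $e$ is in the closure of $A$ for the topology inherited from $\homeo(\beta X)$. By CSHP and Lemma~\ref{l:closure}, there are $h_k\in A$ converging to $e$ in some $G_L$. Each compact open set is $h_k$-invariant for large $k$. Applying this to arbitrarily fine clopen partitions of compact open sets shows that the sequence $E(h_k)$ is null. So $X$ has PDP by Lemma~\ref{l:seq}, and Theorem~A$'$ completes the proof.
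\end{proof}

\section{A long surface without ACP}\label{s:surface}

The surface in Theorem~\ref{D} comes from the tangent bundle of the Long Line, which is non-trivial by Morrow \cite{Mor}. These tangent bundles, and principal circle bundles over the long ray, were studied by Nyikos (see \cite{Nyi} and \cite{Bai}). We claim novelty only for the conclusion about homeomorphism groups.

\begin{proof}[Proof of Theorem~\ref{D}]
Fix a smooth structure on $\LL$ (see \cite{Nyi}), and let $T^+$ be the space of positively oriented non-zero tangent vectors. Let $X$ be its quotient under $v\sim2v$. The action $\theta\cdot[v]=[2^\theta v]$ of $\R/\mathbb Z$ makes $X$ a principal circle bundle over $\LL$. The projection is proper, so $X$ is a long surface.

We first show that every continuous $u\colon X\to\R$ is constant on each fiber over some final segment of $\LL$. For $k\neq0$, put
\[
u_k(x)=\int_0^1u(\theta\cdot x)\exp(-2\pi ik\theta)\,d\theta.
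\]
Then $u_k(\theta\cdot x)=\exp(2\pi ik\theta)u_k(x)$. So $|u_k|$ descends to a continuous function on $\LL$, which is constant on a final segment $J$. Suppose that the constant is not zero. Then the vectors $v\in T^+$ over $J$ with $u_k([v])>0$ form a covering space of the simply connected space $J$. A section of it is a continuous positive vector field on $J$. Integrating the dual $1$-form gives a strictly increasing continuous function $J\to\R$, which is impossible. Thus all the $u_k$ with $k\neq0$ vanish over a common final segment, and the assertion follows.

Now suppose that $X$ has ACP, and write $x'=\frac12\cdot x$. The set
\[
A=\{h\in G\mid h(x)=x'\text{ for some }x\in X\}
\]
omits $e$. Its trace on each $G_K$ is closed, because such a point $x$ must lie in $K$. Choose a length function with $\ell\geq1$ on $A$, and put
\[
\rho(x,y)=\inf\bigl(\{1\}\cup\{\ell(h)\mid h(x)=y\}\bigr).
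\]
This is a pseudometric with $\rho(x,x')=1$ for all $x$. It is continuous, since a point can be moved to any nearby point by a homeomorphism close to $e$ and supported in a fixed ball.

Let $\Phi\subseteq X$ be a finite set that is $\frac13$-dense for $\rho$. By the assertion above, there is a fiber on which all the functions $\rho(\cdot,p)$, $p\in\Phi$, are constant. For $x$ in this fiber, choose $p\in\Phi$ with $\rho(x,p)<\frac13$. Then $\rho(x',p)<\frac13$ as well, so $\rho(x,x')<\frac23$. This contradiction shows that $X$ does not have ACP.
\end{proof}

\end{document}
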